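\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,esint,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\loc}{_\mathrm{loc}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[Sign-changing singular potentials]{Schr\"odinger operators with sign-changing singular potentials: critical exponents for solvability}
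\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider, in dimension \(N \ge 3\), the problem
\[
\left\{
\begin{alignedat}{2}
-\Delta u + tVu &= \mu && \quad \text{in \(\Omega\)}, \\
u &= 0 && \quad \text{on \(\partial\Omega\)},
\end{alignedat}
\right.
\]
where \(V\) is an arbitrary real function in \(L^p(\Omega)\). The Fredholm theory requires \(p \ge \frac N2\). We prove that for \(p > \frac{N+2}{4}\) and almost every \(t \in \R\) there is a solution for all bounded data and for a class of singular measures. For \(p < \frac{N+2}{4}\) there may be no solution for any \(t \ne 0\), even with a smooth datum. For each \(1\le p < \frac N2\) we also construct a nonpositive \(V \in L^p(\R^N)\) such that \(-\Delta u + Vu \in L^q\loc\) with \(q > p\) forces \(u = 0\), in any open set. It follows that \(-\Delta + V\) has a self-adjoint realization for every real \(V \in L^p(\R^N)\) if and only if \(p \ge \min\{2,\frac N2\}\). Finally, we identify the admissible measures for a generic signed potential in \(L^p\) or in the Hardy space \(H^1\).
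\end{abstract}

\maketitle

\section{Introduction and main results}

Let \(\Omega\) be a smooth bounded open subset of \(\R^N\), with \(N \ge 3\), and let \(\cM(\Omega)\) be the space of finite Borel measures in \(\Omega\). Given \(\mu \in \cM(\Omega)\) and a real function \(V \in L^1(\Omega)\) of arbitrary sign, we ask whether one can solve
\begin{equation}
\label{eq:D}
\left\{
\begin{alignedat}{2}
-\Delta u + Vu &= \mu && \quad \text{in \(\Omega\)}, \\
u &= 0 && \quad \text{on \(\partial\Omega\)}.
\end{alignedat}
\right.
\end{equation}
Following Littman, Stampacchia and Weinberger~\cite{LSW}, a solution is a function \(u \in L^1(\Omega)\) such that \(Vu \in L^1(\Omega)\) and
\[
\int_\Omega u(-\Delta\zeta + V\zeta) = \int_\Omega \zeta \dd\mu
\]
for all \(\zeta\) in the space \(C_0^\infty(\overline\Omega)\) of smooth functions vanishing on \(\partial\Omega\). Likewise, when we speak of the equation in the sense of distributions, both \(u\) and \(Vu\) are required to be locally integrable.

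The case \(V \ge 0\) is well understood, thanks to the absorption estimate
\begin{equation}
\label{eq:absorption}
\norm{Vu}_{L^1(\Omega)} \le \abs{\mu}(\Omega).
\end{equation}
Every \(L^1\) datum is then admissible \cite{BS}, and so is every measure if \(V \in L^p(\Omega)\) with \(p > \frac N2\) \cite{Sta}. For \(1 \le p \le \frac N2\), Ponce and Wilmet~\cite[Theorem~1]{PW} proved that \(\mu\) is admissible for all nonnegative \(V \in L^p(\Omega)\) exactly when it is \emph{diffuse} for the \((\Delta,L^p)\) capacity. This means that \(\mu(K) = 0\) for each compact set \(K\subset\Omega\) with
\[
\inf\bigl\{\norm{\Delta\zeta}_{L^p(\Omega)} : \zeta \in C_0^\infty(\overline\Omega),\ \zeta \ge 0,\ \zeta > 1 \text{ in } K\bigr\} = 0.
\]
These are the null sets of the \(W^{2,p}\) capacity if \(p > 1\), and of the Newtonian capacity if \(p = 1\). For a fixed nonnegative potential, see Orsina and Ponce~\cite{OP}. It is suggested in \cite{PW} that signed potentials in the Hardy space \(H^1(\Omega)\) might characterize in a similar way the measures that are diffuse for the Hausdorff measure \(\cH^{N-2}\). The difficulty pointed out there is that \(-\Delta + V\) may have a kernel.

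The classical way around the kernel is to introduce a coupling constant. If \(V \in L^{N/2}(\Omega)\), multiplication by \(V\) is compact from \(W_0^{1,2}(\Omega)\) to its dual, so \(-\Delta + tV\) is invertible for all \(t\) outside a discrete set. Below the exponent \(\frac N2\), one has neither this compactness nor \eqref{eq:absorption}. The existence results that we know in this range assume some bound on the quadratic form of the operator \cite{JMV,LP,BOP}. Such a bound is necessary for positive solutions \cite{BC,BOP}, but a general \(V\in L^p(\Omega)\) can make the form unbounded from below in every ball. Our first result shows that solutions nevertheless exist, down to a new exponent.

\begin{theorem}
\label{thm:existence}
Let \(\frac{N+2}{4} < p \le \frac N2\) and \(s = \frac{4p}{N+2}\). For every real function \(V \in L^p(\Omega)\) there exists a set \(\Sigma \subset \R\) of Lebesgue measure zero such that, for every \(t \notin \Sigma\), the Dirichlet problem~\eqref{eq:D} with potential \(tV\) has a solution for every \(\mu \in \cM(\Omega)\) satisfying, for some \(C>0\),
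\begin{equation}
\label{eq:data}
\abs*{\int_\Omega \zeta \dd\mu} \le C \norm{\Delta\zeta}_{L^s(\Omega)} \quad \text{for all \(\zeta \in C_0^\infty(\overline\Omega)\)}.
\end{equation}
\end{theorem}

Condition \eqref{eq:data} says that the Green potential of \(\mu\) belongs to \(L^{s'}(\Omega)\). It holds for all data in \(L^{N/2}(\Omega)\). It also holds when \(\abs{\mu}(B(x;r)) \le Cr^{N-2}\) for all balls, since the potential is then exponentially integrable; see \cite[Section~6]{PW}.

In dimension three, Theorem~\ref{thm:existence} replaces the exponent \(\frac32\) by \(\frac54\). The new exponent is sharp in every dimension:

\begin{theorem}
\label{thm:sharp}
Let \(1 \le p < \frac{N+2}{4}\). There exist a real function \(V \in L^p(\Omega)\) and a nonnegative \(f \in C_c^\infty(\Omega)\) such that, for every real \(t \ne 0\), the equation
\[
-\Delta u + tVu = f \quad \text{in \(\Omega\)}
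\]
has no solution in the sense of distributions.
\end{theorem}

We do not know what happens at \(p = \frac{N+2}{4}\).

In the Fredholm theory, an exceptional coupling constant imposes finitely many conditions on the datum. As soon as \(p < \frac N2\), it may instead destroy all solutions, even locally:

\begin{theorem}
\label{thm:lewy}
Let \(1 \le p < \frac N2\). There exists a nonpositive function \(V \in L^1(\R^N) \cap L^p(\R^N)\) with the following property. If \(\omega \subset \R^N\) is open, \(f \in L^q\loc(\omega)\) for some \(q > p\), and
\[
-\Delta u + Vu = f \quad \text{in the sense of distributions in \(\omega\)},
\]
then \(u = 0\) almost everywhere in \(\omega\).
\end{theorem}

This is an elliptic counterpart of Lewy's equation without solutions~\cite{Lewy}. Both exponents are optimal: for \(q = p\) every smooth function \(u\) qualifies, and for \(p = \frac N2\) the Lax--Milgram theorem applies in small balls. Potentials below \(L^{N/2}\) were known to allow compactly supported solutions, by the counterexamples to unique continuation of Kenig and Nadirashvili~\cite{KN} and Koch and Tataru~\cite{KT}.

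Theorem~\ref{thm:lewy} bears on the definition of Schr\"odinger operators in \(L^2(\R^N)\). The \emph{maximal operator} is \(-\Delta + V\) on the domain
\[
\bigl\{u \in L^2(\R^N;\mathbb C) : Vu \in L^1\loc,\ -\Delta u + Vu \in L^2\bigr\},
\]
and a \emph{self-adjoint realization} is a self-adjoint restriction of it. For locally integrable potentials, realizations have been studied since Kato~\cite{Kato} under conditions on the negative part of \(V\); see also \cite{Cycon}. We determine when integrability alone suffices:

\begin{theorem}
\label{thm:selfadjoint}
Let \(1 \le p \le \infty\). Then \(-\Delta + V\) has a self-adjoint realization for every real function \(V \in L^p(\R^N)\) if and only if \(p \ge \min\{2,\frac N2\}\). For smaller \(p\), the domain of the maximal operator can be \(\{0\}\).
\end{theorem}

The sufficiency is classical; the necessity is our contribution.

We finally return to the characterization of diffuse measures. Let \(H^1(\Omega)\) be the space of restrictions to \(\Omega\) of real functions in the Hardy space \(H^1(\R^N)\), with the quotient norm.

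\begin{theorem}
\label{thm:generic}
Let \(X = L^p(\Omega)\) with \(1 \le p < \frac N2\), or let \(X = H^1(\Omega)\) and \(p = 1\).
\begin{enumerate}[(i)]
\item For all \(V\) in a residual subset of \(X\), the Dirichlet problem~\eqref{eq:D} has a solution for every \(\mu\in\cM(\Omega)\) which is diffuse for the \((\Delta,L^p)\) capacity.
\item If \(\mu\in\cM(\Omega)\) is not diffuse for this capacity, then the set of \(V \in X\) for which \eqref{eq:D} has a solution is meager.
\end{enumerate}
\end{theorem}

Thus the characterization of Ponce and Wilmet extends to generic signed \(L^p\) potentials when \(p<\frac N2\). On the other hand, since \(L^p(\Omega) \subset H^1(\Omega)\) for \(p > 1\), three natural versions of their suggestion about \(H^1\) fail. Discarding potentials with a kernel is not enough, by Theorem~\ref{thm:lewy}. Changing the coupling constant is not enough, by Theorem~\ref{thm:sharp}. Generic Hardy potentials detect the Newtonian capacity rather than \(\cH^{N-2}\), by Theorem~\ref{thm:generic}.

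Several ideas in the proofs come from elsewhere. Nelson~\cite{Nelson} defined a dynamics for almost every value of the mass when \(V\) is continuous outside a closed set of capacity zero. We use the theorem of de~Branges~\cite{dB} and Birman and Entina~\cite{BE} that a resolvent placed between Hilbert--Schmidt operators is finite almost everywhere, in a form with fractional moments as in \cite{AM}. The role of the length \(\abs{V}^{-1/2}\) is familiar from \cite{Fefferman}. Small resonant wells are the standard approximation of point interactions \cite{AGHH}, and clouds of small resonant scatterers are known to produce effective potentials \cite{FHT,GS}. We also use test functions modeled on those of Cioranescu and Murat~\cite{CM}.

Section~\ref{sec:estimate} contains the estimate that replaces \eqref{eq:absorption}, from which Theorem~\ref{thm:existence} is deduced in Section~\ref{sec:existence}. In Section~\ref{sec:quasimodes} we build long cavities with a finely spaced spectrum, and in Section~\ref{sec:sharp} we invert them to obtain Theorem~\ref{thm:sharp}. Section~\ref{sec:wells} describes the wells used in Section~\ref{sec:lewy} to prove Theorems~\ref{thm:lewy} and~\ref{thm:selfadjoint}. Theorem~\ref{thm:generic} is proved in Section~\ref{sec:generic}.

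We write \(\norm{\cdot}_r\) for the \(L^r\) norm, \(B_r = B(0;r)\), and
\[
I_\tau = \{t \in \R : 1/\tau \le \abs{t} \le \tau\} \quad \text{for \(\tau > 1\)}.
\]
Two standard facts are used throughout. If \(u\) and \(\Delta u\) are locally integrable, then \(u \in W^{1,r}\loc\) for \(1\le r < \frac{N}{N-1}\); see \cite{Ponce}. By mollification, compactly supported \(W^{2,\infty}\) functions are admissible test functions in a distributional equation with locally integrable datum.

\section{A substitute for the absorption estimate}
\label{sec:estimate}

In this section and the next, \(p\), \(s\) and \(V\) are as in Theorem~\ref{thm:existence}. In particular, \(1 < s < \min\{2,p\}\). We set
\[
W = 1 + \abs{V} \quad \text{and} \quad \cE = W_0^{1,2}(\Omega),
\]
with the Hilbert norm \(\norm{v}_\cE = \norm{\nabla v}_2\). Since \(p \le \frac N2\), we have \(\frac1p + \frac{N-2}{2N} \le \frac1s\). The H\"older and Sobolev inequalities thus give
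\begin{equation}
\label{eq:Wv}
\norm{Wv}_s \le C\norm{v}_\cE \quad \text{for every \(v \in \cE\)}.
\end{equation}

We show that the potential term is controlled by the datum up to a Hilbert--Schmidt error, whatever the sign of the potential.

\begin{proposition}
\label{prop:estimate}
For every \(\tau > 1\), there exist a Hilbert--Schmidt operator \(S : \cE \to L^2(\Omega)\) and \(C > 0\) such that
\[
\norm{Wu}_s \le C\bigl(\norm{-\Delta u + Uu}_{\cE'} + \norm{Su}_2\bigr)
\]
for every \(u \in \cE\) and every \(U \in L^\infty(\Omega)\) with \(\abs{U} \le \tau W\).
\end{proposition}

The operator \(S\) averages over balls whose radius depends on the size of the potential. Let \(v \mapsto \widetilde v\) be Stein's extension operator \cite[Chapter~VI]{Stein70}, which is bounded from \(W^{k,r}(\Omega)\) to \(W^{k,r}(\R^N)\) for all \(k\) and \(r\). Given \(\varepsilon > 0\), define
\[
Tv(x) = \fint_{B(x;\,\varepsilon W(x)^{-1/2})} \widetilde v
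\qquad \text{and} \qquad
Sv = W^{\frac p2 - \frac{N-2}{4}}\, Tv.
\]

\begin{lemma}
\label{lem:average}
The operator \(S : \cE \to L^2(\Omega)\) is Hilbert--Schmidt, and
\begin{equation}
\label{eq:TS}
\norm{WTv}_s \le C\norm{Sv}_2 \quad \text{for every \(v \in \cE\)}.
\end{equation}
Moreover, there exists \(C_0>0\) independent of \(\varepsilon\) such that
\begin{equation}
\label{eq:oscillation}
\norm{W(v - Tv)}_s \le C_0\,\varepsilon^2\norm{\Delta v}_s \quad \text{for every \(v \in \cE \cap W^{2,2}(\Omega)\)}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
By the H\"older and Sobolev inequalities, the average of \(\abs{\widetilde v}\) on a ball of radius \(r\) is at most \(Cr^{-\frac{N-2}{2}}\norm{v}_\cE\). The functional \(v \mapsto Tv(x)\) therefore has norm at most \(C_\varepsilon W(x)^{\frac{N-2}{4}}\). For an orthonormal basis \((e_j)\) of \(\cE\), we get
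\[
\sum_j \norm{Se_j}_2^2 = \int_\Omega W^{p - \frac{N-2}{2}} \sum_j \abs{Te_j}^2 \le C_\varepsilon^2 \int_\Omega W^p < \infty.
\]
Since \(\frac{N+2}{4} = \frac ps\), we have \(WTv = W^{p(\frac1s - \frac12)}Sv\), and \eqref{eq:TS} follows from the H\"older inequality.

The derivative of \(r \mapsto \fint_{\partial B(x;r)} \widetilde v\) is \(\frac rN \fint_{B(x;r)} \Delta\widetilde v\). Hence, for almost every \(x\) and every \(r > 0\),
\[
\abs*{\widetilde v(x) - \fint_{B(x;r)} \widetilde v} \le r^2 M(\Delta\widetilde v)(x),
\]
where \(M\) is the Hardy--Littlewood maximal operator. Thus \(W\abs{v - Tv} \le \varepsilon^2 M(\Delta\widetilde v)\). As \(s > 1\), estimate \eqref{eq:oscillation} follows from the maximal theorem and the inequality \(\norm{v}_{W^{2,s}(\Omega)} \le C\norm{\Delta v}_s\) \cite[Lemma~9.17]{GT}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:estimate}]
Choose \(\varepsilon\) so that \(C_0\varepsilon^2\tau = \frac12\). Set \(F = -\Delta u + Uu\) and let \(w \in \cE\) solve \(-\Delta w = F\); then \(\norm{w}_\cE = \norm{F}_{\cE'}\). The function \(v = u - w\) satisfies \(\Delta v = Uu \in L^2(\Omega)\), so it belongs to \(\cE \cap W^{2,2}(\Omega)\). Write
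\[
u = (w - Tw) + Tu + (v - Tv).
\]
By \eqref{eq:Wv} and Lemma~\ref{lem:average},
\[
\norm{Wu}_s \le C\norm{F}_{\cE'} + C\norm{Su}_2 + C_0\varepsilon^2\norm{Uu}_s.
\]
The last term is at most \(\frac12\norm{Wu}_s\). It is finite by \eqref{eq:Wv} and can be absorbed in the left-hand side.
\end{proof}

\section{Proof of Theorem~\ref{thm:existence}}
\label{sec:existence}

The error term in Proposition~\ref{prop:estimate} will be estimated on average in \(t\). We use the following known inequality, which underlies the results of \cite{dB,BE}.

\begin{lemma}
\label{lem:boole}
Let \((a_j)\) be an absolutely summable sequence in a real Hilbert space, and let \((b_j)\) be a real sequence tending to \(0\). Then
\[
\int_{I_\tau} \norm[\bigg]{\sum_j \frac{a_j}{1 + tb_j}}^{1/2} \dd t \le C_\tau \biggl(\sum_j \norm{a_j}\biggr)^{1/2},
\]
where \(C_\tau\) depends only on \(\tau\).
\end{lemma}

\begin{proof}
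The series converges absolutely except for countably many \(t\), so by Fatou's lemma we may assume that it is finite. For positive numbers \(c_j\), Boole's identity (see \cite{Loomis}) states that the set of \(\lambda \in \R\) with \(\abs{\sum_j c_j/(\lambda + b_j)} > A\) has measure \(2\sum_j c_j/A\). For real \(c_j\), its measure is thus at most \(4\sum_j \abs{c_j}/A\). Integrating this bound on the distribution function, we find
\[
\int_{-\tau}^{\tau} \abs[\bigg]{\sum_j \frac{c_j}{\lambda + b_j}}^{1/2} \dd\lambda \le C\biggl(\tau\sum_j \abs{c_j}\biggr)^{1/2}.
\]
Take \(c_j = \langle a_j,\gamma\rangle\), where \(\gamma\) is a standard Gaussian vector in the span of the \(a_j\). We have \(\mathbb E\abs{\langle a,\gamma\rangle}^{1/2} = c\norm{a}^{1/2}\) for a universal \(c > 0\), and \(\mathbb E\abs{\langle a,\gamma\rangle} \le \norm{a}\). Taking expectations and using Jensen's inequality, we obtain the same estimate with the vectors \(a_j\) in place of \(c_j\). The substitution \(\lambda = 1/t\) gives the conclusion.
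\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
It suffices to fix an integer \(\tau > 1\) and to treat almost every \(t \in I_\tau\). Let \(S\) be given by Proposition~\ref{prop:estimate}, and let \(S' : L^2(\Omega) \to \cE'\) be its transpose.

Set \(V_n = \max\{-n,\min\{V,n\}\}\). The form \((u,v) \mapsto \int_\Omega V_nuv\) defines a compact self-adjoint operator in \(\cE\). Let \((e_j)\) be an orthonormal basis of eigenvectors, with eigenvalues \(b_j\); both depend on \(n\). For \(t\) outside a countable set, all the operators \(-\Delta + tV_n : \cE \to \cE'\) are invertible, with symmetric inverses
\[
R_n(t)F = \sum_j \frac{F(e_j)}{1 + tb_j}\, e_j.
\]
Consequently,
\[
SR_n(t)S' = \sum_j \frac{Se_j \otimes Se_j}{1 + tb_j}.
\]
The Hilbert--Schmidt norms of the numerators add up to \(\sum_j \norm{Se_j}_2^2\), which is finite and does not depend on \(n\). We apply Lemma~\ref{lem:boole} in the Hilbert space of Hilbert--Schmidt operators. By Fatou's lemma,
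\[
\liminf_{n \to \infty} \norm{SR_n(t)S'}_{L^2\to L^2} < \infty \quad \text{for almost every \(t \in I_\tau\)}.
\]
Fix such a \(t\), pass to a subsequence along which these norms are bounded, and write \(R_n = R_n(t)\). The constants below are independent of \(n\).

We now use Proposition~\ref{prop:estimate} twice, with \(U = tV_n\). Applied to \(u = R_nS'h\), it gives
\[
\norm{WR_nS'h}_s \le C\norm{h}_2 \quad \text{for every \(h \in L^2(\Omega)\)}.
\]
Let \(g \in L^{s'}(\Omega)\). By \eqref{eq:Wv}, we have \(\norm{Wg}_{\cE'} \le C\norm{g}_{s'}\). By the symmetry of \(R_n\),
\[
\abs*{\int_\Omega h\, SR_n(Wg)} = \abs*{\int_\Omega g\, WR_nS'h} \le C\norm{g}_{s'}\norm{h}_2,
\]
whence \(\norm{SR_n(Wg)}_2 \le C\norm{g}_{s'}\). Applying the proposition to \(u = R_n(Wg)\), we conclude that
\begin{equation}
\label{eq:resolvent}
\norm{WR_n(Wg)}_s \le C\norm{g}_{s'} \quad \text{for every \(g \in L^{s'}(\Omega)\)}.
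\end{equation}

Let \(\mu\) satisfy \eqref{eq:data}. The solution \(w\) of the Dirichlet problem for \(-\Delta w = \mu\) belongs to \(L^{s'}(\Omega)\) by duality, and \(Vw \in L^1(\Omega)\) because \(s < p\). The function \(v_n = -tR_n(Vw)\) satisfies
\[
\int_\Omega v_n(-\Delta\zeta + tV_n\zeta) = -t\int_\Omega Vw\zeta \quad \text{for every \(\zeta \in C_0^\infty(\overline\Omega)\)}.
\]
By \eqref{eq:resolvent} with \(g = Vw/W\), a subsequence of \((Wv_n)\) converges weakly in \(L^s(\Omega)\) to some function \(Wv\). Since \(V_n/W \to V/W\) strongly in \(L^{s'}(\Omega)\), we may pass to the limit in the last identity. Then \(u = w + v\) solves \eqref{eq:D} with potential \(tV\) and datum \(\mu\).
\end{proof}

\section{Quasimodes for every coupling constant}
\label{sec:quasimodes}

In this section we fix \(\tau > 1\), and constants depend only on \(N\) and \(\tau\). Given a large number \(K\), we set
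\[
d = N - 2, \qquad \ell = (\log K)^2, \qquad P = [-3K,3K]^d \times [-3\ell,3\ell]^2.
\]
We show that a few bounded potentials supported in the slab \(P\) suffice to make every \(t\in I_\tau\) an eigenvalue up to an error of order \(K^{-d}\).

\begin{proposition}
\label{prop:quasimodes}
For every sufficiently large \(K\), there exist measurable functions \(U_1,\dots,U_m\), with \(m \le \ell^2\) and \(\abs{U_i} \le N\chi_P\), and a finite set \(\cF \subset W^{2,\infty}(\R^N)\) such that
\begin{enumerate}[(i)]
\item every \(\Psi \in \cF\) is supported in \(P\) and satisfies \(\Psi \ge \frac12\) in \(B_1\);
\item for every \(t \in I_\tau\), there exist \(i\) and \(\Psi \in \cF\) with
\[
\norm{-\Delta\Psi + tU_i\Psi}_\infty \le CK^{-d}.
\]
\end{enumerate}
\end{proposition}

The functions \(\Psi\) are products of modes of one-dimensional square wells. Fix \(t \in [1/\tau,\tau]\). Given \(L > 0\) and an integer \(k \ge 0\) with \(\pi(k + \frac12) < L\sqrt t\), let \(\xi = \xi_k(L) \in (0,\sqrt t)\) be the root of
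\begin{equation}
\label{eq:quantization}
\xi L + \arcsin\frac{\xi}{\sqrt t} = \pi\Bigl(k + \frac12\Bigr),
\end{equation}
and set \(\lambda_k(L) = \xi^2\). Equation \eqref{eq:quantization} ensures that
\begin{equation}
\label{eq:mode}
\phi_{k,L}(y) =
\begin{cases}
\cos(\xi y) & \text{if \(\abs{y} \le L\)},\\
\cos(\xi L)\, \mathrm e^{-\sqrt{t - \xi^2}\,(\abs{y} - L)} & \text{if \(\abs{y} > L\)},
\end{cases}
\end{equation}
is of class \(C^1\). Hence \(\phi=\phi_{k,L}\) belongs to \(W^{2,\infty}(\R)\) and
\[
-\phi'' + t\chi_{\{\abs{y} > L\}}\phi = \lambda_k(L)\phi.
\]

Let \(n\) be the integer part of \(K/(4\pi\sqrt{N\tau})\). For \(n \le k < 2n\), \(L \in [K,2K]\) and \(K\) large, \eqref{eq:quantization} gives
\begin{equation}
\label{eq:range}
c \le \lambda_k(L) \le \frac{1}{4N\tau} \quad \text{and} \quad \lambda_0(\ell) \le \frac{1}{4N\tau}.
\end{equation}
For \(\mathbf k \in \{n,\dots,2n-1\}^d\) and \(L_1,\dots,L_d \in [K,2K]\), define
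\[
\Lambda_{\mathbf k} = \sum_{j=1}^d \lambda_{k_j}(L_j) + 2\lambda_0(\ell) \in [c,t/4].
\]
For random side lengths, these numbers are well spread:

\begin{lemma}
\label{lem:random}
Let \((L_1,\dots,L_d,E)\) be uniformly distributed in \([K,2K]^d \times [0,\frac12]\). If \(K\) is large, then with probability at least \(c/\log K\) there exists \(\mathbf k\) such that \(\abs{\Lambda_{\mathbf k} - tE} \le K^{-d}\).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
Let \(n \le k' < k < 2n\) and \(L \in [K,2K]\). The derivative in \(\xi\) of the left-hand side of \eqref{eq:quantization} is \(L + (t - \xi^2)^{-1/2}\), which is at most \(3K\) when \(\xi^2 \le t/2\). Together with \eqref{eq:range}, this yields \(\lambda_k - \lambda_{k'} \ge c(k - k')/K\). Implicit differentiation gives
\[
\frac{\dd\lambda_k}{\dd L} = -h(\lambda_k), \quad \text{where} \quad h(\lambda) = \frac{2\lambda}{L + (t - \lambda)^{-1/2}}.
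\]
For large \(K\) we have \(h' \ge 1/L\) on \([0,t/2]\). Therefore,
\begin{equation}
\label{eq:transversal}
\frac{\dd}{\dd L}(\lambda_k - \lambda_{k'}) \le -c\,\frac{k - k'}{K^2}.
\end{equation}

Set \(\delta = K^{-d}\). Given \(\mathbf k \ne \mathbf k'\), choose \(j\) with \(\abs{k_j - k_j'} = \abs{\mathbf k - \mathbf k'}_\infty\) and freeze all the lengths except \(L_j\). By \eqref{eq:transversal},
\[
\mathbb P\bigl(\abs{\Lambda_{\mathbf k} - \Lambda_{\mathbf k'}} \le 2\delta\bigr) \le \frac{C\delta K}{\abs{\mathbf k - \mathbf k'}_\infty}.
\]
Let \(Z\) be the number of \(\mathbf k\) with \(\abs{\Lambda_{\mathbf k} - tE} \le \delta\). Conditionally on the lengths, each of these events has probability \(4\delta/t\). Hence \(\mathbb E Z = 4\delta n^d/t\) lies between two positive constants, and
\[
\mathbb E Z^2 \le \mathbb E Z + C\delta \sum_{\mathbf k \ne \mathbf k'} \frac{\delta K}{\abs{\mathbf k - \mathbf k'}_\infty}
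\le C + C\delta^2 K n^d \sum_{r=1}^n r^{d-2} \le C\log K.
\]
The Cauchy--Schwarz inequality gives \(\mathbb P(Z > 0) \ge (\mathbb E Z)^2/\mathbb E Z^2 \ge c/\log K\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quasimodes}]
Take a \(K^{-d}\)-net of \([1/\tau,\tau]\) with at most \(CK^d\) points, and draw \(\lceil(\log K)^3\rceil\) independent samples of \((L_1,\dots,L_d,E)\). The probability that, for some \(t\) in the net, no sample satisfies the conclusion of Lemma~\ref{lem:random} is at most \(CK^d\mathrm e^{-c(\log K)^2} < 1\). We may thus fix samples such that every point of the net is served by one of them.

To each sample we associate, with \(L_{N-1} = L_N = \ell\), the potential
\[
U(y) = \biggl(\sum_{j=1}^N \chi_{\{\abs{y_j} > L_j\}} - E\biggr)\chi_P(y).
\]
The list \(U_1,\dots,U_m\) consists of these functions and their negatives, so \(m\le\ell^2\) for large \(K\).

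Let \(t\) belong to the net, and take a sample and a multi-index \(\mathbf k\) with \(\abs{\Lambda_{\mathbf k} - tE} \le K^{-d}\). Set \(k_{N-1} = k_N = 0\) and
\[
\Psi(y) = \prod_{j=1}^N \eta(\abs{y_j} - L_j - \ell)\,\phi_{k_j,L_j}(y_j),
\]
where \(\eta : \R \to [0,1]\) is a fixed smooth function, equal to \(1\) on \((-\infty,0]\) and to \(0\) on \([1,\infty)\). Let \(\cF\) be the set of these functions. They are supported in \(P\) and bounded by \(1\). In \(B_1\), we have \(\Psi(y) \ge 1 - \frac12\abs{y}^2\), because all the frequencies are at most \(1\). By \eqref{eq:mode} and \eqref{eq:range}, the terms of \(\Delta\Psi\) containing a derivative of \(\eta\) are bounded by \(C\mathrm e^{-c\ell}\). Hence
\[
\abs{-\Delta\Psi + tU\Psi} \le \abs{\Lambda_{\mathbf k} - tE} + C\mathrm e^{-c\ell} \le CK^{-d}.
\]
Changing \(t\) by at most \(K^{-d}\), with \(U\) and \(\Psi\) fixed, adds at most \(NK^{-d}\). This proves (ii) for \(t > 0\). For \(t < 0\), use \(-U\).
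\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}
\label{sec:sharp}

A Kelvin transform turns the long slab \(P\) into a small set, and gives the following quantitative statement.

\begin{proposition}
\label{prop:block}
Let \(1 \le p < \frac{N+2}{4}\), let \(B\) be a ball and let \(j \ge 2\) be an integer. There exist \(V \in L^\infty(B)\) and a nonnegative \(f \in C_c^\infty(B)\), with \(\norm{V}_p + \norm{f}_{C^j} \le 2^{-j}\), such that for every \(t \in I_j\) every distributional solution \(u \in W^{1,1}(B)\) of \(-\Delta u + tVu = f\) satisfies
\[
\norm{Vu}_{L^1(B)} + \norm{u}_{W^{1,1}(B)} \ge j.
\]
\end{proposition}

\begin{proof}
Choose \(0 < \theta \le 1\) such that \((4 + \theta)p < N + 2\). We apply Proposition~\ref{prop:quasimodes} with \(\tau = j\) and \(K\) large. All constants are independent of \(K\).

Set \(\rho = \ell^{-10}\) and \(a = (0,\dots,0,4\ell)\), so that \(\ell \le \abs{y - a} \le CK\) in \(P\). For large \(K\), there are \(m\) disjoint balls \(B(z_i;\rho) \Subset B\). The inversion
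\[
x = z_i + \rho\,\frac{y - a}{\abs{y - a}^2}
\]
maps \(P\) onto a compact subset \(P_i\) of \(B(z_i;\rho)\). Its conformal factor is \(\gamma = \rho\abs{y - a}^{-2}\), and \(\dd x = \gamma^N \dd y\). Fix a nonnegative \(b \in C_c^\infty(B_1)\) with integral \(1\). For \(x \in P_i\), define
\[
V_0(x) = \gamma^{-2}U_i(y), \qquad W(x) = N\gamma^{-2}\abs{y - a}^\theta, \qquad f(x) = K^{-\theta/2}b(y),
\]
and extend these functions by zero outside \(P_1\cup\dots\cup P_m\). Then \(\abs{V_0} \le W\).

We have \((4 + \theta)p - 2N < -d\) and \(N - 2p > \frac12\). Since \(P\) has \(d\) long directions and a cross-section of area \(36\ell^2\),
\begin{equation}
\label{eq:cost}
\int_B W^p = mN^p\rho^{N-2p}\int_P \abs{y - a}^{(4+\theta)p - 2N}\dd y \le C\ell^4\rho^{1/2} = \frac C\ell.
\end{equation}
For \(y \in B_1\) we have \(\abs{x - z_i} \ge \rho/(5\ell)\). Thus \(f \in C_c^\infty(B)\) and
\begin{equation}
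\label{eq:smooth}
\norm{f}_{C^j} \le K^{-\theta/2}\ell^C.
\end{equation}

Given \(t \in I_j\), take \(i\) and \(\Psi\) as in Proposition~\ref{prop:quasimodes}. Let \(\Phi(x) = \gamma^{-d/2}\Psi(y)\) in \(P_i\), and \(\Phi = 0\) elsewhere. This is a \(W^{2,\infty}\) function, and Kelvin's formula reads \(\Delta\Phi(x) = \gamma^{-d/2-2}\Delta\Psi(y)\). Since \(\theta \le d\), we have in \(P_i\)
\begin{equation}
\label{eq:error}
\abs{-\Delta\Phi + tV_0\Phi} \le C\gamma^{-2}\rho^{-d/2}\Bigl(\frac{\abs{y - a}}{K}\Bigr)^d \le K^{-\theta}\ell^C\, W.
\end{equation}
On the other hand,
\begin{equation}
\label{eq:signal}
\int_B f\Phi = K^{-\theta/2}\int_{B_1} b\,\Psi\,\gamma^{\frac{N+2}{2}}\dd y \ge K^{-\theta/2}\ell^{-C}.
\end{equation}
Only finitely many functions \(\Phi\) occur as \(t\) ranges over \(I_j\).

We now add to \(V_0\) a rapidly oscillating term, which increases its modulus but is almost invisible to these test functions. Set
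\[
V = V_0 + 2W\sigma_\nu, \quad \text{where} \quad \sigma_\nu(x) = \sgn\sin(\nu x_1).
\]
Then \(W \le \abs{V} \le 3W\) almost everywhere. As \(\nu \to \infty\), the functions \(W\Phi\sigma_\nu\) tend to \(0\) weakly\(^*\) in \(L^\infty(B)\), hence uniformly on compact subsets of \(L^1(B)\). By the Rellich--Kondrashov theorem, we may thus choose \(\nu\), depending on \(K\), so that
\[
2j\abs*{\int_B uW\Phi\sigma_\nu} \le K^{-\theta}\norm{u}_{W^{1,1}(B)}
\]
for all \(u \in W^{1,1}(B)\) and all the functions \(\Phi\).

If \(u\) solves \(-\Delta u + tVu = f\), testing the equation with \(\Phi\) and using \eqref{eq:error} and \eqref{eq:signal} gives
\[
K^{-\theta/2}\ell^{-C} \le K^{-\theta}\ell^C\bigl(\norm{Vu}_{L^1(B)} + \norm{u}_{W^{1,1}(B)}\bigr).
\]
Since \(\ell = (\log K)^2\), this inequality, \eqref{eq:cost} and \eqref{eq:smooth} yield the conclusion for \(K\) large enough.
\end{proof}

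\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take disjoint balls \(B^j\), \(j \ge 2\), inside a fixed open set \(\omega \Subset \Omega\). Let \(V_j\) and \(f_j\) be given by Proposition~\ref{prop:block} in \(B^j\), and extended by zero. Then \(V = \sum_j V_j \in L^p(\Omega)\) and \(f = \sum_j f_j \in C_c^\infty(\Omega)\). If \(u\) were a distributional solution for some \(t \ne 0\), the quantity \(\norm{Vu}_{L^1(\omega)} + \norm{u}_{W^{1,1}(\omega)}\) would be finite. But it is at least \(j\) whenever \(t \in I_j\), which holds for all large \(j\).
\end{proof}

\section{Resonant wells}
\label{sec:wells}

The potential of Theorem~\ref{thm:lewy} is a sum of square wells. Each well comes with two test functions. The first one exists because the well is resonant; it shows that solutions are small in average around the well. The second one exists because the well is deep; it prevents the well from disturbing the resonances at larger scales.

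Fix a radial function \(\eta \in C_c^\infty(B_1)\) with \(0 \le \eta \le 1\) and \(\eta = 1\) in \(B_{1/2}\), and set
\[
g(y) = -2\nabla\eta(y)\cdot\nabla\abs{y}^{2-N} - \abs{y}^{2-N}\Delta\eta(y).
\]
The compactly supported distribution \(-\Delta(\eta\abs{y}^{2-N})\) has integral zero, and equals \(g\) plus a positive multiple of \(\delta_0\). Therefore \(\int g \ne 0\).

\begin{proposition}
\label{prop:well}
Let \(K \ge 2\), \(c \le 0\) and \(1 < a < \frac N2\). For small \(\ell > 0\), define \(\varepsilon\) by \(\varepsilon^{N-2a} = \ell^N\). There exist a well \(Y = -D\chi_{B_\varepsilon}\), with \(K^2 \le D\varepsilon^2 \le C\), and functions \(\Phi,\Theta \in W^{2,\infty}(\R^N)\) supported in \(B_\ell\) such that
\begin{enumerate}[(i)]
\item \(\abs{\Phi(x)} \le C\ell^N\max\{\abs{x},\varepsilon\}^{2-N}\) and
\[
\lim_{\ell \to 0}\,\norm{(-\Delta + c + Y)\Phi - g(\cdot/\ell)}_\infty = 0;
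\]
\item \(0 \le \Theta(x) \le \min\{1,(\varepsilon/\abs{x})^{N-2}\}\) and
\[
\abs{\Delta\Theta} + \abs{Y}(1 - \Theta) \le C_N\bigl(\abs{Y}/K + \varepsilon^{2a-2}\bigr).
\]
\end{enumerate}
Here \(C\) is independent of \(\ell\), and \(C_N\) depends only on \(N\).
\end{proposition}

\begin{proof}
Note that \(\varepsilon < \ell/2\) for small \(\ell\). Let \(\Gamma\) be a radial solution of \(-\Delta\Gamma + c\Gamma = 0\) in \(\R^N \setminus \{0\}\) with
\begin{equation}
\label{eq:Gamma}
r^{N-2}\Gamma(r) \to 1 \quad \text{and} \quad r^{N-1}\Gamma'(r) \to 2 - N \quad \text{as \(r \to 0\)}.
\end{equation}
It is \(r^{2-N}\) if \(c = 0\), and is given by a Bessel function of the second kind if \(c < 0\). Let \(J\) be the regular radial solution of \(-\Delta J = J\) with \(J(0) = 1\). It has arbitrarily large zeros, all simple. Between two consecutive zeros larger than \(K + 1\), the function \(\kappa J'(\kappa)/J(\kappa)\) runs from \(+\infty\) to \(-\infty\). Fix a compact interval strictly between these zeros whose image contains \([1 - N,3 - N]\). For small \(\varepsilon\), by \eqref{eq:Gamma} this interval contains some \(\kappa\) with
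\[
\frac{\kappa J'(\kappa)}{J(\kappa)} = \frac{\varepsilon\Gamma'(\varepsilon)}{\Gamma(\varepsilon)}.
\]
Set \(D = \kappa^2/\varepsilon^2 + c\); then \(K^2 \le D\varepsilon^2 \le C\) for small \(\varepsilon\).

Let \(h\) be the radial function equal to \(\Gamma(r)\) for \(r \ge \varepsilon\) and to \(\Gamma(\varepsilon)J(\kappa r/\varepsilon)/J(\kappa)\) for \(r < \varepsilon\). It is of class \(C^1\), solves \((-\Delta + c + Y)h = 0\) in \(\R^N\), and satisfies \(\abs{h} \le C\max\{r,\varepsilon\}^{2-N}\) in \(B_\ell\). Define \(\Phi(x) = \ell^N\eta(x/\ell)h(x)\). Then
\[
(-\Delta + c + Y)\Phi = -2\ell^{N-1}(\nabla\eta)(x/\ell)\cdot\nabla\Gamma - \ell^{N-2}(\Delta\eta)(x/\ell)\,\Gamma,
\]
and (i) follows from \eqref{eq:Gamma}.

For (ii), let \(A = B_1 \setminus B_{1-1/K}\) and
\[
G(y) = \fint_A \abs{y - y'}^{2-N}\dd y' = \fint_A \max\{\abs{y},\abs{y'}\}^{2-N}\dd y'.
\]
Outside \(B_1\), we have \(G(y) = \abs{y}^{2-N}\). In \(B_1\), we have
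\[
1 \le G \le G(0) \le 1 + C_N/K \quad \text{and} \quad \abs{\Delta G} \le C_NK.
\]
Define \(\Theta(x) = \eta(x/\ell)G(x/\varepsilon)/G(0)\), which obeys the stated pointwise bound. In \(B_\varepsilon\), we get \(1 - \Theta \le C_N/K\) and \(\abs{\Delta\Theta} \le C_NK\varepsilon^{-2} \le C_N\abs{Y}/K\). Outside \(B_\varepsilon\), we get
\[
\abs{\Delta\Theta} \le \varepsilon^{N-2}\ell^{-N}\norm{g}_\infty = \varepsilon^{2a-2}\norm{g}_\infty. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:lewy} and application to self-adjoint realizations}
\label{sec:lewy}

\begin{proof}[Proof of Theorem~\ref{thm:lewy}]
\emph{Step 1. Construction of \(V\).}
Choose exponents \(p < a_k < q_k < \frac N2\) with \(q_k \to p\). We construct inductively nonpositive functions \(U_k\), each a finite linear combination of characteristic functions of balls, and finite lists \(\cF_k\) of compactly supported \(W^{2,\infty}\) functions. We write \(L_k = -\Delta + U_k\), and start from \(U_0 = 0\) and the empty list.

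Given \(U_{k-1}\) and \(\cF_{k-1}\), set
\begin{equation}
\label{eq:delta}
\delta_k = 2^{-k}\biggl(1 + \sum_{\zeta \in \cF_{k-1}} \norm{\zeta}_{W^{2,\infty}}\biggr)^{-1},
\end{equation}
and fix \(K \ge 2\) with \(C_N/K \le \delta_k\). For small \(\ell > 0\), let \(Z_k\) be the set of points \(z \in 2\ell\Z^N\) such that the cube \(Q_z = z + (-\ell,\ell)^N\) lies in \(B_k\) and \(U_{k-1}\) is constant on it. We apply Proposition~\ref{prop:well} with \(a = a_k\) and with \(c\) equal to this constant, which takes finitely many values. Translating by \(z\), we obtain \(Y_z\), \(\Phi_z\) and \(\Theta_z\), supported in \(Q_z\). Define
\[
V_k = \sum_{z \in Z_k} Y_z, \qquad U_k = U_{k-1} + V_k, \qquad \psi_k = 1 - \sum_{z \in Z_k} \Theta_z.
\]
Then \(0 \le \psi_k \le 1\). The list \(\cF_k\) consists of the functions \(\Phi_z\) with \(z \in Z_k\), and of the products \(\psi_k\zeta\) with \(\zeta \in \cF_{k-1}\).

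We claim that \(\ell = \ell_k \le 2^{-k}\) can be taken so small that
\begin{enumerate}[(a)]
\item \(\norm{V_k}_1 + \norm{V_k}_p \le 2^{-k}\), and the cubes \(Q_z\) cover \(B_k\) up to a set of measure at most \(2^{-k}\);
\item \(\norm[\big]{\sum_{z \in Z_k} \abs{\Phi_z}}_{q_k'} \le 2^{-k}\);
\item \((1 + \norm{U_{k-1}}_\infty)\norm{1 - \psi_k}_{L^k} \le \delta_k\) and \(\abs{\Delta\psi_k} + \abs{V_k}\psi_k \le \delta_k(1 + \abs{V_k})\);
\item for every \(z \in Z_k\) and every \(v \in W^{1,1}(Q_z)\),
\[
\int_{Q_z} \abs{v} \le C\abs*{\int_{Q_z} v\,L_k\Phi_z} + C\ell\int_{Q_z} \abs{\nabla v},
\]
with \(C\) depending only on \(N\).
\end{enumerate}
Indeed, \(U_{k-1}\) is locally constant outside finitely many spheres, which gives the covering property. As \(\ell \to 0\), there are \(O(\ell^{-N}) = O(\varepsilon^{2a_k - N})\) cubes. Hence
\[
\norm{V_k}_r^r = O(\varepsilon^{2(a_k - r)}) \ \text{ for \(r\in\{1,p\}\)}, \qquad \norm{1 - \psi_k}_{L^k}^k \le \norm{1 - \psi_k}_1 = O(\varepsilon^{2a_k - 2}\ell^2).
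\]
With Proposition~\ref{prop:well}(ii), this proves (a) and (c). Since \((N - 2)q_k' > N\), the norm in (b) is
\[
O\bigl(\ell^{N/q_k}\varepsilon^{2 - N/q_k}\bigr) = O\bigl(\varepsilon^{2 - 2a_k/q_k}\bigr),
\]
which tends to zero. Finally, for small \(\ell\), Proposition~\ref{prop:well}(i) gives
\begin{equation}
\label{eq:bump}
\norm{L_k\Phi_z}_\infty < \norm{g}_\infty + 1 \quad \text{and} \quad \abs*{\int L_k\Phi_z} > \frac{\ell^N}{2}\abs*{\int g}.
\end{equation}
If \(\bar v\) is the average of \(v\) on \(Q_z\), it follows that
\[
\ell^N\abs{\bar v} \le C\abs*{\int_{Q_z} v\,L_k\Phi_z} + C\int_{Q_z} \abs{v - \bar v}.
\]
The Poincar\'e inequality now gives (d).

We set \(V = \sum_k V_k\). This function is nonpositive and belongs to \(L^1(\R^N) \cap L^p(\R^N)\). Moreover, \(\abs{V_k} \le \abs{V}\) and \(\abs{V - U_k} \le \abs{V}\).

\medskip
\emph{Step 2. The later wells are negligible.}
Let \(u\), \(f\), \(q\) and \(\omega\) be as in the statement, and let \(B \Subset \omega\) be a ball with \(\abs{B} \le 1\). Fix \(1 < r < \min\{q,\frac{N}{N-1}\}\), so that
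\[
A = \norm{u}_{W^{1,r}(B)} + \norm{f}_{L^q(B)} + \norm{Vu}_{L^1(B)} < \infty.
\]
From now on, \(C\) depends only on \(N\). For \(\zeta \in W^{2,\infty}\) compactly supported in \(B\), define
\begin{equation}
\label{eq:tail}
T_k(\zeta) = \int_B (V - U_k)u\zeta = \int_B f\zeta - \int_B u\,L_k\zeta.
\end{equation}
We have
\[
L_j(\psi_j\zeta) = \psi_jL_{j-1}\zeta - 2\nabla\psi_j\cdot\nabla\zeta + \zeta(-\Delta\psi_j + V_j\psi_j).
\]
Integrating the middle term by parts, we obtain
\begin{multline*}
T_{j-1}(\zeta) - T_j(\psi_j\zeta) = \int_B (1 - \psi_j)\bigl[f\zeta - uL_{j-1}\zeta - 2\Div(u\nabla\zeta)\bigr] \\
+ \int_B u\zeta(-\Delta\psi_j + V_j\psi_j).
\end{multline*}
For \(j \ge r'\), property (c) and the H\"older inequality then imply
\begin{equation}
\label{eq:step}
\abs{T_{j-1}(\zeta) - T_j(\psi_j\zeta)} \le CA\,\delta_j\norm{\zeta}_{W^{2,\infty}}.
\end{equation}

Let \(k \ge r'\), and let \(Z_k'\) be the set of \(z \in Z_k\) with \(Q_z \Subset B\). For such \(z\), set \(\zeta_{z,k} = \Phi_z\) and \(\zeta_{z,j} = \psi_j\zeta_{z,j-1}\) for \(j > k\). Since \(\abs{\zeta_{z,j}} \le \abs{\Phi_z}\), dominated convergence gives
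\[
\abs{T_j(\zeta_{z,j})} \le \norm{\Phi_z}_\infty\int_B \abs{V - U_j}\abs{u} \to 0 \quad \text{as \(j \to \infty\)}.
\]
The functions \(\zeta_{z,j-1}\) are distinct entries of the list \(\cF_{j-1}\). Summing \eqref{eq:step} over \(j>k\) and over \(z\), and using \eqref{eq:delta}, we get
\begin{equation}
\label{eq:negligible}
\sum_{z \in Z_k'} \abs{T_k(\Phi_z)} \le CA\sum_{j > k} \delta_j \sum_{z \in Z_k'} \norm{\zeta_{z,j-1}}_{W^{2,\infty}} \le CA\,2^{-k}.
\end{equation}

\medskip
\emph{Step 3. Conclusion.}
Assume in addition that \(q_k \le q\). By (d), \eqref{eq:tail}, (b) and \eqref{eq:negligible},
\[
\sum_{z \in Z_k'} \int_{Q_z} \abs{u} \le C\sum_{z \in Z_k'} \biggl(\int_B \abs{f\Phi_z} + \abs{T_k(\Phi_z)}\biggr) + C\ell_k\int_B \abs{\nabla u} \le CA\,2^{-k}.
\]
By (a), the measure of the part of \(B\) not covered by these cubes tends to zero as \(k \to \infty\). Hence \(u = 0\) almost everywhere in \(B\), and therefore in \(\omega\).
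\end{proof}

\begin{remark}
The null set \(\Sigma\) of Theorem~\ref{thm:existence} cannot be replaced by a countable set when \(p < \frac N2\). Let \((t_k)\) be a dense sequence in \((0,\infty)\). In Step~1, require \(C_N(1 + t_k)/K \le \delta_k\), take \(c = t_kU_{k-1}(z)\), and set \(V_k = t_k^{-1}\sum_z Y_z\). Properties (a)--(c) hold as before. The strict inequalities \eqref{eq:bump}, and hence (d), hold with \(-\Delta + tU_k\) in place of \(L_k\) for all \(t\) in an open interval around \(t_k\). Steps~2 and~3 apply to \(tV\), with constants depending on \(t\), whenever \(t>0\) lies in infinitely many of these intervals. Such \(t\) form a dense \(G_\delta\) subset of \((0,\infty)\).
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:selfadjoint}]
If \(p < \min\{2,\frac N2\}\), take \(V\) from Theorem~\ref{thm:lewy}. Applying that theorem with \(q = 2\) to real and imaginary parts, we see that the domain of the maximal operator is \(\{0\}\).

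If \(p \ge 2\), then \(-\Delta + V\) is symmetric on \(C_c^\infty(\R^N)\) and commutes with complex conjugation. It thus has a self-adjoint extension \cite[Theorem~X.3]{RS}. This extension is a restriction of the adjoint, which is the maximal operator. In the remaining case, \(N = 3\) and \(\frac32 \le p < 2\). Then \(V \in L^{3/2} + L^\infty\) has relative form bound zero with respect to \(-\Delta\), by the Sobolev inequality. The form sum \cite[Theorem~X.17]{RS} has form domain \(W^{1,2}(\R^3)\) and is a self-adjoint realization.
\end{proof}

\begin{remark}
For \(p < \min\{2,\frac N2\}\) and \(V\) as in Theorem~\ref{thm:lewy}, the evolution equation \(i\partial_tu = -\Delta u + Vu\) has no nonzero solution with \(u \in L^2\loc\) and \(Vu \in L^1\loc\), in any open set of space-time. Indeed, in a cylinder contained in that set, the theorem applies with \(q = 2\) to \(\int u(t,\cdot)\varphi(t)\dd t\) for every test function \(\varphi\). The same is true of the heat and wave equations.
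\end{remark}

\section{Proof of Theorem~\ref{thm:generic}}
\label{sec:generic}

In both cases of Theorem~\ref{thm:generic}, \(X\) is a separable Banach space in which bounded functions are dense, and there are continuous inclusions
\[
L^r(\Omega) \subset X \subset L^1(\Omega) \quad \text{for some \(r < \tfrac N2\)}.
\]
For \(X = H^1(\Omega)\), this follows from the atomic theory \cite[Chapter~III]{Stein93}: a function in \(L^r(\Omega)\) with \(r > 1\) extends to a compactly supported \(L^r\) function of mean zero.

The first assertion of the theorem rests on the following surjectivity property.

\begin{proposition}
\label{prop:onto}
For all \(V\) in a residual subset of \(X\), the Dirichlet problem~\eqref{eq:D} has a solution for every datum in \(L^1(\Omega)\).
\end{proposition}

\begin{proof}
Given \(f \in L^1(\Omega) \setminus \{0\}\), let \(\cG_f\) be the set of \(V \in X\) for which some \(u \in W^{2,\infty}\), compactly supported in \(\Omega\), satisfies
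\[
\norm{-\Delta u + Vu - f}_1 < \tfrac14\norm{f}_1 \quad \text{and} \quad \norm{Vu}_1 < 2\norm{f}_1.
\]
This set is open because \(u\) is bounded. We show that it is dense.

Given a ball \(B = B(z;\rho)\) and \(0<\varepsilon \le \rho/4\), let \(\phi\) be the Newtonian potential of \((\rho/\varepsilon)^N\chi_{B(z;\varepsilon)} - \chi_B\). It belongs to \(W^{2,\infty}\), is radially nonincreasing and vanishes outside \(B\). At distance \(\sigma\in(\varepsilon,\rho)\) from \(z\), its radial derivative is \(-\sigma^{1-N}(\rho^N - \sigma^N)/N\). Hence
\[
\norm{\phi}_1 \le C\rho^2\abs{B} \quad \text{and} \quad \phi \ge c\rho^N\varepsilon^{2-N} \ \text{ in \(B(z;\varepsilon)\)}.
\]
Let \(Y = -(\rho/\varepsilon)^N/\phi\) in \(B(z;\varepsilon)\), and \(Y = 0\) elsewhere. Then
\[
-\Delta\phi + Y\phi = -\chi_B \quad \text{and} \quad \norm{Y\phi}_1 = \abs{B}.
\]
Since \(\abs{Y} \le C\varepsilon^{-2}\) and \(r < \frac N2\), we have \(Y \to 0\) in \(L^r\) as \(\varepsilon \to 0\).

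Let \(V_0 \in L^\infty(\Omega)\) and \(\rho_0 > 0\). By the Vitali covering theorem, there is a finite sum \(h = \sum_i c_i\chi_{B^i}\), over disjoint balls \(B^i \Subset \Omega\) of radii at most \(\rho_0\), such that \(\norm{h - f}_1 < \frac18\norm{f}_1\). With \(\phi_i\) and \(Y_i\) as above, set
\[
u = -\sum_i c_i\phi_i \quad \text{and} \quad V = V_0 + \sum_i Y_i.
\]
Then \(-\Delta u + Vu = h + V_0u\) and \(\norm{Vu}_1 \le \norm{h}_1 + \norm{V_0u}_1\). For small \(\rho_0\), we have
\[
\norm{V_0u}_1 \le C\rho_0^2\norm{V_0}_\infty\norm{h}_1 \le \tfrac18\norm{f}_1.
\]
Thus \(V \in \cG_f\), and \(V \to V_0\) in \(X\) as \(\varepsilon \to 0\). This proves the density.

Now let \(V\) belong to \(\cG_{f'}\) for all \(f'\) in a countable dense subset of \(L^1(\Omega) \setminus \{0\}\). Given \(f \ne 0\), choose \(f'\) with \(\norm{f - f'}_1 \le \frac15\norm{f}_1\). The corresponding \(u\) satisfies
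\[
\norm{-\Delta u + Vu - f}_1 \le \tfrac12\norm{f}_1, \qquad \norm{Vu}_1 \le 3\norm{f}_1,
\]
and so \(\norm{u}_1 \le C\norm{\Delta u}_1 \le 5C\norm{f}_1\). Repeating the argument with the error as new datum, we obtain functions \(u_n\) such that \(\sum_n u_n\) and \(\sum_n Vu_n\) converge absolutely in \(L^1(\Omega)\). The function \(\sum_n u_n\) solves \eqref{eq:D} with datum \(f\).
\end{proof}

For the second assertion, we need to know that Hardy functions can have any prescribed integrable size.

\begin{lemma}
\label{lem:majorant}
For every nonnegative \(U \in L^1(\Omega)\), there exists \(F \in H^1(\Omega)\) with \(\abs{F} \ge U\) almost everywhere.
\end{lemma}

\begin{proof}
For \(k \in \Z\), let \(A_k = \{2^{k-1} < U \le 2^k\}\). The maximal dyadic cubes \(Q\) with \(\abs{A_k \cap Q} > \frac12\abs{Q}\) are disjoint, cover almost all of \(A_k\), and have total measure at most \(2\abs{A_k}\). Split each set \(A_k \cap Q\) into two parts of equal measure, and let \(F\) equal \(2^k\) on one and \(-2^k\) on the other. Set \(F=0\) elsewhere. Then \(F\) is a sum of atoms with coefficients \(2^k\abs{Q}\), and these add up to at most \(4\norm{U}_1\).
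\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
(i) Let \(V\) satisfy the conclusion of Proposition~\ref{prop:onto} and let \(\mu\) be diffuse. By \cite[Theorem~1]{PW}, the Dirichlet problem with potential \(\abs{V} \in L^p(\Omega)\) and datum \(\mu\) has a solution \(v\). Let \(w\) solve \eqref{eq:D} with datum \((\abs{V} - V)v \in L^1(\Omega)\). Then \(v + w\) solves \eqref{eq:D} with datum \(\mu\).

(ii) Let \(\cS\) be the set of \(V \in X\) for which \eqref{eq:D} has a solution. We assume that \(\cS\) is not meager and prove that \(\mu\) is diffuse. The set \(\cS\) is the projection of the closed set of triples \((V,u,h) \in X \times L^1(\Omega) \times L^1(\Omega)\) such that \(h = Vu\) and \(u\) solves the Dirichlet problem for \(-\Delta u = \mu - h\). It is thus analytic and has the Baire property. By Pettis' theorem, \(\cS - \cS\) is a neighborhood of \(0\); see \cite[Theorems~9.9 and~21.6]{Kechris}.

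Let \(K \subset \Omega\) be a compact set of zero \((\Delta,L^p)\) capacity. By \cite[Proposition~3.1]{PW}, there is a uniformly bounded sequence \((\varphi_n)\) in \(C_c^\infty(\Omega)\) such that \(\varphi_n \to \chi_K\) pointwise and \(\Delta\varphi_n \to 0\) in \(L^p(\Omega)\). Then \(\varphi_n \to 0\) in \(W^{1,p}(\Omega)\), so after multiplying by a cut-off we may assume that the supports lie in a fixed compact set. Passing to a subsequence, we may also assume that
\[
U = \sum_n \abs{\Delta\varphi_n} \in L^p(\Omega).
\]
Take \(F \in X\) with \(\abs{F} \ge U\), using Lemma~\ref{lem:majorant} if \(X = H^1(\Omega)\). For some \(\varepsilon > 0\), we have \(\varepsilon F = V_1 - V_2\) with \(V_1,V_2 \in \cS\). Let \(u_1\) and \(u_2\) be corresponding solutions, and set
\[
v = \min\{\abs{u_1},\abs{u_2}\} = \abs{u_1} - (\abs{u_1} - \abs{u_2})^+.
\]
Since \(\varepsilon Uv \le \abs{V_1u_1} + \abs{V_2u_2}\), the function \(Uv\) is integrable. Hence \(\int_\Omega v\Delta\varphi_n \to 0\).

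We now use a theorem of Brezis and Ponce~\cite{BP}: if \(w \in L^1\loc(\Omega)\) and \(\Delta w\) is a locally finite measure, then so is \(\Delta w^+\), and
\[
(-\Delta w^+)_{\mathrm c} = \bigl((-\Delta w)_{\mathrm c}\bigr)^+.
\]
Here the index \(\mathrm c\) denotes the part of a measure that is concentrated on a set of zero Newtonian capacity. As \((-\Delta u_i)_{\mathrm c} = \mu_{\mathrm c}\), we get \((-\Delta\abs{u_i})_{\mathrm c} = \abs{\mu_{\mathrm c}}\), and then \((-\Delta v)_{\mathrm c} = \abs{\mu_{\mathrm c}}\). By the H\"older inequality, \(K\) has zero \((\Delta,L^1)\) capacity, hence zero Newtonian capacity. Dominated convergence now gives
\[
\abs{\mu}(K) = (-\Delta v)(K) = -\lim_{n \to \infty} \int_\Omega v\Delta\varphi_n = 0.
\]
Thus \(\mu\) is diffuse.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M. Aizenman and S. Molchanov, \emph{Localization at large disorder and at extreme energies: an elementary derivation}, Comm. Math. Phys. \textbf{157} (1993), 245--278.

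\bibitem{AGHH} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn, and H. Holden, \emph{Solvable models in quantum mechanics}, Springer, New York, 1988.

\bibitem{BE} M. Sh. Birman and S. B. Entina, \emph{The stationary method in the abstract theory of scattering}, Math. USSR-Izv. \textbf{1} (1967), 391--420.

\bibitem{dB} L. de Branges, \emph{Perturbations of self-adjoint transformations}, Amer. J. Math. \textbf{84} (1962), 543--560.

\bibitem{BC} H. Brezis and X. Cabr\'e, \emph{Some simple nonlinear PDE's without solutions}, Boll. Unione Mat. Ital. Sez. B (8) \textbf{1} (1998), 223--262.

\bibitem{BP} H. Brezis and A. C. Ponce, \emph{Kato's inequality when \(\Delta u\) is a measure}, C. R. Math. Acad. Sci. Paris \textbf{338} (2004), 599--604.

\bibitem{BS} H. Brezis and W. A. Strauss, \emph{Semi-linear second-order elliptic equations in \(L^1\)}, J. Math. Soc. Japan \textbf{25} (1973), 565--590.

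\bibitem{BOP} S. Buccheri, L. Orsina, and A. C. Ponce, \emph{An Agmon--Allegretto--Piepenbrink principle for Schr\"odinger operators}, arXiv:2111.05913.

\bibitem{CM} D. Cioranescu and F. Murat, \emph{A strange term coming from nowhere}, Topics in the mathematical modelling of composite materials, Birkh\"auser, Boston, 1997, pp. 45--93.

\bibitem{Cycon} H. L. Cycon, \emph{A theorem on ``localized'' self-adjointness of Schr\"odinger operators with \(L^1\loc\)-potentials}, Internat. J. Math. Math. Sci. \textbf{5} (1982), 545--552.

\bibitem{Fefferman} C. Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math. Soc. (N.S.) \textbf{9} (1983), 129--206.

\bibitem{FHT} R. Figari, H. Holden, and A. Teta, \emph{A law of large numbers and a central limit theorem for the Schr\"odinger operator with zero-range potentials}, J. Statist. Phys. \textbf{51} (1988), 205--214.

\bibitem{GS} A. Ghandriche and M. Sini, \emph{The Calder\'on problem revisited: reconstruction with resonant perturbations}, arXiv:2307.12055.

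\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{JMV} B. J. Jaye, V. G. Maz'ya, and I. E. Verbitsky, \emph{Existence and regularity of positive solutions of elliptic equations of Schr\"odinger type}, J. Anal. Math. \textbf{118} (2012), 577--621.

\bibitem{Kato} T. Kato, \emph{A second look at the essential selfadjointness of the Schr\"odinger operators}, Physical reality and mathematical description, Reidel, Dordrecht, 1974, pp. 193--201.

\bibitem{Kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, New York, 1995.

\bibitem{KN} C. E. Kenig and N. Nadirashvili, \emph{A counterexample in unique continuation}, Math. Res. Lett. \textbf{7} (2000), 625--630.

\bibitem{KT} H. Koch and D. Tataru, \emph{Sharp counterexamples in unique continuation for second order elliptic equations}, J. Reine Angew. Math. \textbf{542} (2002), 133--146.

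\bibitem{Lewy} H. Lewy, \emph{An example of a smooth linear partial differential equation without solution}, Ann. of Math. (2) \textbf{66} (1957), 155--158.

\bibitem{LSW} W. Littman, G. Stampacchia, and H. F. Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 43--77.

\bibitem{Loomis} L. H. Loomis, \emph{A note on the Hilbert transform}, Bull. Amer. Math. Soc. \textbf{52} (1946), 1082--1086.

\bibitem{LP} M. Lucia and S. Prashanth, \emph{Criticality theory for Schr\"odinger operators with singular potential}, arXiv:1805.01131.

\bibitem{Nelson} E. Nelson, \emph{Feynman integrals and the Schr\"odinger equation}, J. Math. Phys. \textbf{5} (1964), 332--343.

\bibitem{OP} L. Orsina and A. C. Ponce, \emph{On the nonexistence of Green's function and failure of the strong maximum principle}, J. Math. Pures Appl. (9) \textbf{134} (2020), 72--121.

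\bibitem{Ponce} A. C. Ponce, \emph{Elliptic PDEs, measures and capacities}, EMS Tracts in Mathematics, vol.~23, European Mathematical Society, Z\"urich, 2016.

\bibitem{PW} A. C. Ponce and N. Wilmet, \emph{Schr\"odinger operators involving singular potentials and measure data}, J. Differential Equations \textbf{263} (2017), 3581--3610; arXiv:1705.03718.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of modern mathematical physics. II}, Academic Press, New York, 1975.

\bibitem{Sta} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier (Grenoble) \textbf{15} (1965), 189--258.

\bibitem{Stein70} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, Princeton, 1970.

\bibitem{Stein93} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, Princeton, 1993.

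\end{thebibliography}

\end{document}
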